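# A short completeness proof for CL15 via Turing reducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze proved that the cirquent calculus CL15 is complete for computability logic with negation, the parallel connectives and the branching recurrences. We give a short, self-contained proof of this theorem, in both its uniform and its multiform version. The idea is to order the threads of a play by Turing reducibility and to read the overgroups of a derivation off this order. The long main lemma of the original proof is replaced by the classical minimal-pair construction and a counting argument. The method also gives a stronger theorem: a single constant interpretation refutes all unprovable formulas.

## 1. Introduction

We write ! and ? for branching recurrence and corecurrence. "Machine" means hard-play machine (HPM). The definitions are recalled in Section 2.

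**Theorem 1** (Japaridze [2]). *Let $F$ be a formula that is not provable in CL15.*

* *(b) For every machine $H$ there is a constant interpretation $\ast$ such that $H$ does not win $F^\ast$.*
* *(c) There is a unary interpretation $\dagger$ such that no machine wins $F^\dagger$.*

These are clauses (b) and (c) of the main theorem stated in [1], and they are the result of [2]. Clause (a), soundness, is proved in [1] and is not needed here. We also recover the refinements in [2]: the atoms are interpreted as enumeration games, one effective counterstrategy serves against all machines, and (b) holds even for machines with arbitrary oracles.

**Previous work.** The only earlier proof of Theorem 1 that I know is the one in [2]. Simplified completeness proofs exist for other fragments of computability logic, including a recurrence-free fragment [3] and the positive intuitionistic fragment [4]. Later work on CL15 concerns its soundness for other recurrences [5, 6] and decidability questions [7].

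The difficulty in [2] lies in its Sections 6–9 (arXiv numbering). They introduce relations of driving, visibility and domination. They then use prunings, pillarings and four nested constructions to choose one thread of each ! so that domination is a strict order.

**What is new.**

1. All of that machinery is replaced by one preorder, Turing reducibility relative to the run, and by the two short lemmas of Section 4. We never analyse chains of matched literals or the timing of moves.
2. The counterstrategy is a fixed sequence of moves that ignores the opponent.
3. The method gives the following strengthening, which to my knowledge is new.

**Theorem 2.** *There is a single constant interpretation $\ast$ such that, for every formula $F$ not provable in CL15, no machine wins $F^\ast$.*

In Theorem 1 the interpretation depends either on the machine or on a variable that names the machine. Theorem 2 removes both dependences. Its games have a restricted set of legal moves, which is not required to be decidable.

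**What is borrowed.** The outer plan is Japaridze's [2]: use enumeration games, read a run as an infinitary propositional formula, choose one thread of each !, apply compactness, and build a derivation from the bottom up. The diagonal step from (b) to (c) is also his. The use of tautologies without repeated literals in game-semantic completeness proofs goes back to Blass [8]. Lemma 5 is classical degree theory, using the methods of Kleene–Post, Spector and Sacks [9–11], and the counting in Lemma 6 resembles the standard way of extending antichains of degrees.

All these steps are proved below. We work in ZFC, as [2] does, and use the well-ordering theorem and propositional compactness.

## 2. Definitions

### The calculus

Formulas are built from literals $P,\neg P$, over countably many atoms, by $\wedge,\vee,!,?$.

A *cirquent* consists of a nonempty finite list of formula occurrences and two finite lists of nonempty sets of these occurrences, called *undergroups* and *overgroups*. Every occurrence lies in at least one group of each kind. The Exchange rules permute the three lists, and we use them silently.

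An *axiom* has occurrences $\neg E_1,E_1,\dots,\neg E_n,E_n$. Its undergroups are the $n$ pairs $\{\neg E_i,E_i\}$, and so are its overgroups. We need only the case of atomic $E_i$.

The other rules of CL15 [1] are as follows, **read from conclusion to premise**.

* **Weakening.** Remove an occurrence from an undergroup with at least two members. If it now lies in no undergroup, delete it from the cirquent, together with any overgroup that becomes empty.
* **Duplication.** Delete one of two equal undergroups, or one of two equal overgroups.
* **Merging.** Replace an overgroup by two overgroups whose union it is.
* **Contraction.** Replace $?E$ by two occurrences of $?E$, both in all the groups of the original.
* **∨-introduction.** Replace $E\vee G$ by $E$ and $G$, both in all the groups of the original.
* **∧-introduction.** Replace $E\wedge G$ by $E$ and $G$, both in all the overgroups of the original. Replace each undergroup containing $E\wedge G$ by two undergroups, one with $E$ and one with $G$ in its place.
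* **!-introduction.** Replace $!E$ by $E$, in the same groups, and add a new overgroup $\{E\}$.
* **?-introduction.** Replace $?E$ by $E$, in the same groups, and add $E$ to any number of other existing overgroups.

Let $F^\clubsuit$ be the cirquent with one occurrence $F$, one undergroup and one overgroup. The formula $F$ is *provable* if these steps lead from $F^\clubsuit$ to an axiom.

### Games

A *real* is an infinite bitstring, and $\mathfrak c$ is the number of reals. Natural numbers are identified with their decimal numerals.

A *run* is a finite or infinite sequence of strings, called moves, each labelled $\top$ (machine) or $\bot$ (environment). A *constant game* specifies which runs are legal and who wins them. The first player to move illegally loses. The operations on games are these:

* $\neg A$ is $A$ with the players interchanged.
* In $A_0\wedge A_1$ and $A_0\vee A_1$, a move has the form $i.\beta$ and counts as the move $\beta$ in $A_i$.
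* In $!A$ and $?A$ there is a copy, or *thread*, of $A$ for every real $x$. A move has the form $s.\beta$, with $s$ a finite bitstring. It counts as the move $\beta$ in every thread $x$ extending $s$.

A run of a compound game is legal if its moves have the stated form and it is legal in all components. For $\wedge$ and $!$, player $\top$ must win all components. For $\vee$ and $?$, it must win at least one.

A *game* $A$ assigns a constant game $e[A]$ to every *valuation* $e$, that is, to every assignment of numbers to variables. The operations act separately on each valuation. A game is *unary* if it depends on at most one variable.

A *machine* is a deterministic Turing machine that can read the valuation and the moves made so far. In each clock cycle it may make one move, and the environment may make finitely many. It *wins* $A$ if, for every $e$ and every behaviour of the environment, $\top$ wins the resulting run of $e[A]$.

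An *interpretation* sends atoms to static games and commutes with the operations. It is constant or unary if all its values on atoms are. *Static* means that postponing moves never hurts a player. Precisely, call $\Delta$ a $\wp$-delay of $\Gamma$ if each player makes the same sequence of moves in both runs, and every move of $\wp$ that follows a given move of the opponent in $\Gamma$ also follows it in $\Delta$. A game is static if, on each valuation and for each player $\wp$, such delays preserve both "$\wp$ wins" and "$\wp$ is not the first to move illegally".

### Enumeration games

Take a propositional variable $p(P,X,Y)$ for every atom $P$ and all sets $X,Y\subseteq\mathbb N$. An *assignment* $h$ gives truth values to these variables. It defines a constant interpretation $P\mapsto P^h$ as follows.

The legal moves of $P^h$, for either player at any time, are the natural numbers. If $\top$ plays the set $X$ and $\bot$ plays the set $Y$ in a legal run, then $\top$ wins exactly when $h$ makes $p(P,X,Y)$ true.

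These games are static. The winner of a legal run does not depend on the order of moves, and postponing one's moves cannot make one the first to play outside a fixed set of legal moves.

## 3. Runs as propositional formulas

Fix a formula $F$. The *tree of $F$* consists of finite sequences of bits and reals, called *nodes*. Each node carries a formula.

* The root is the empty sequence and carries $F$.
* If $v$ carries $E_0\wedge E_1$ or $E_0\vee E_1$, it has children $(v,0)$ and $(v,1)$, carrying $E_0$ and $E_1$.
* If $v$ carries $!E$ or $?E$, it has a child $(v,x)$ for every real $x$, carrying $E$.
* If $v$ carries a literal, it is a leaf.

We name nodes by their main connective. The tree has finite height and at most $\mathfrak c$ nodes.

An *address* of a leaf $(x_1,\dots,x_n)$ is a string "$s_1.s_2.\cdots s_n.$" in which $s_i=x_i$ if $x_i$ is a bit, and $s_i$ is a finite prefix of $x_i$ if $x_i$ is a real. The addresses of all leaves form a nonempty decidable set, the *addresses of $F$*.

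Unfolding the definitions, a run of $F^h$ is legal exactly when each move has the form $\alpha a$, with $\alpha$ an address and $a$ a number. Such a move plays $a$ in every leaf that has the address $\alpha$.

Call a run *tagged* if

* all its moves have this form,
* $\bot$ uses every address of $F$, and
* $\bot$ never uses the same number $a$ twice.

Both theorems will follow from the next statement.

**Proposition 3.** *Let $\Omega$ be a tagged run. If $\top$ wins $\Omega$ in $F^h$ for every assignment $h$, then $F$ is provable in CL15.*

Fix a tagged run $\Omega$ until the end of Section 5. For a leaf $\ell$, let $X_\ell$ and $Y_\ell$ be the sets of numbers played in $\ell$ by $\top$ and by $\bot$, respectively. Give $\ell$ the *label*

$$
p(P,X_\ell,Y_\ell)\ \text{ if $\ell$ carries }P,\qquad
\neg p(P,Y_\ell,X_\ell)\ \text{ if $\ell$ carries }\neg P .
$$

Read ∧- and !-nodes as conjunctions of their children, and ∨- and ?-nodes as disjunctions. The tree becomes an infinitary propositional formula, and the winning conditions say exactly that

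$$
\top\text{ wins }\Omega\text{ in }F^h\iff h\text{ makes the tree true.}\tag{1}
$$

Two leaves $\ell,m$ are *linked* if their labels are complementary. They then carry complementary literals, and $Y_\ell=X_m$ and $Y_m=X_\ell$.

### The preorder

For nodes $v,w$, define

$$
v\le w\iff\text{every real in $v$ is computable from $\Omega$ together with the reals in $w$.}
$$

This relation is reflexive and transitive. Write $v\equiv w$ if $v\le w\le v$, and $v<w$ if $v\le w$ and $w\not\le v$.

Every node is $\le$ its descendants, and an ∧- or ∨-node is equivalent to its children. For each $w$ there are only countably many $v\le w$, because there are only countably many programs.

**Lemma 4.** *A leaf is linked to at most one leaf. Linked leaves are equivalent.*

*Proof.* Each number $a$ used by $\bot$ is used at a single address $\alpha(a)$, which can be found by searching $\Omega$. Since $\bot$ uses every address, $\{\alpha(a):a\in Y_\ell\}$ is the set of all addresses of $\ell$. From any enumeration of this set we can read off $\ell$: one address gives its bits, and the addresses together give arbitrarily long prefixes of its reals.

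Thus $Y_\ell$ determines $\ell$. A leaf $\ell$ linked to a given leaf $m$ has $Y_\ell=X_m$, so it is unique. Moreover, $X_m$ can be enumerated from $\Omega$ and the reals in $m$. Hence $\ell\le m$, and by symmetry $m\le\ell$. ∎

## 4. Choosing one thread of each recurrence

We first prove the classical fact that there are continuum many reals, any two of which share no information beyond a given oracle.

**Lemma 5.** *For every oracle $A$ there is a set $K$ of $\mathfrak c$ reals such that, for distinct $x,y\in K$, every real computable both from $(A,x)$ and from $(A,y)$ is computable from $A$.*

*Proof.* List the programs $\Phi_0,\Phi_1,\dots$ that use $A$ and a second oracle, shown as a superscript. For a finite string $\sigma$, we say that $\Phi_i^\sigma(n)$ halts if it halts while consulting only bits within $\sigma$.

Say that a pair of strings $(\sigma,\tau)$ *settles* $(i,j)$ if the following holds: whenever $x$ extends $\sigma$, $y$ extends $\tau$, and $\Phi_i^x,\Phi_j^y$ compute the same real $z$, this $z$ is computable from $A$. The property persists when $\sigma$ and $\tau$ are extended.

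Any pair $(\sigma,\tau)$ can be extended to settle $(i,j)$. If some extensions $\sigma',\tau'$ make $\Phi_i^{\sigma'}(n)$ and $\Phi_j^{\tau'}(n)$ halt with different values for some $n$, they settle $(i,j)$ vacuously. Otherwise $(\sigma,\tau)$ already settles $(i,j)$. Indeed, given $x,y,z$ as above, compute $z(n)$ from $A$ by searching for any extension $\sigma'$ of $\sigma$ on which $\Phi_i^{\sigma'}(n)$ halts. A long prefix of $x$ shows that the search succeeds. Comparison with a long prefix of $y$ shows that the value found is $z(n)$.

Now build a binary tree of strings, with the empty string at level 0. To form level $n+1$, replace each string $\sigma$ of level $n$ by $\sigma0$ and $\sigma1$. Then extend these strings finitely many times, so that every ordered pair of distinct ones settles every $(i,j)$ with $i,j\le n$.

Let $K$ be the set of limits of the infinite branches. Different branches give different reals. They pass through different strings at all high levels, so their limits have prefixes settling any given $(i,j)$. ∎

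The next lemma is the heart of the proof. It chooses a thread at each !-node so that passing to this thread reveals the thread itself, but no other chosen thread that was not already known.

**Lemma 6.** *One can choose a child $v^+$ of every !-node $v$ so that, for all !-nodes $u,v$:*

1. *$v<v^+$;*
2. *if $u^+\le v^+$, then $u=v$ or $u^+\le v$.*

*Proof.* For each !-node $v$, apply Lemma 5 to the oracle consisting of $\Omega$ and the reals in $v$. This gives a set $K_v$ of $\mathfrak c$ children of $v$ such that

$$
\text{a node }t\not\le v\text{ satisfies }t\le w\text{ for at most one }w\in K_v.\tag{2}
$$

Well-order the !-nodes so that each has fewer than $\mathfrak c$ earlier ones. We choose $v^+\in K_v$ by recursion along this well-ordering. At stage $v$, discard every $w\in K_v$ for which

* (i) $w\le v$, or $w\le u^+$ for some earlier $u$; or
* (ii) $u^+\le w$ for some earlier $u$ with $u^+\not\le v$.

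In (i), the node $v$ and each earlier $u$ account for countably many $w$. In (ii), each earlier $u$ accounts for at most one $w$, by (2). So fewer than $\mathfrak c$ elements are discarded. Let $v^+$ be any remaining one.

Property 1 follows from (i). For property 2, let $u\ne v$ and $u^+\le v^+$. By (i) at stage $u$, the node $v$ is not earlier than $u$. So $u$ is earlier than $v$, and (ii) at stage $v$ gives $u^+\le v$. ∎

## 5. Proof of Proposition 3

By (1), the tree is true under every assignment. Fix the choices $v^+$ of Lemma 6.

### Step 1: a finite tautology

An *expansion* is a finite subtree that contains the root and keeps

* both children of each of its ∧- and ∨-nodes,
* exactly the child $v^+$ of each of its !-nodes $v$, and
* at least one child of each of its ?-nodes.

Using only the children it keeps, we read an expansion as a finite propositional formula.

Every assignment $h$ makes some expansion true. To build one, descend from the root and keep one child at each ?-node, choosing a child that is true under $h$ if there is one. By induction from the leaves, every kept node that is true in the full tree is true in the expansion.

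Thus the negations of all expansions are jointly unsatisfiable. By compactness, some finite disjunction of expansions is a tautology. Let $T$ be the union of these finitely many expansions. It is an expansion, and it arises from each of them by adding disjuncts at ?-nodes. So $T$ is a tautology.

We make one cosmetic change to $T$. If a ?-node $v$ has $n>1$ children, insert copies of $v$ below it to form a binary tree with top $v$ and $n$ ends, and hang one of the children from each end. The copies carry the same formula as $v$ and count as equivalent to $v$. Call the branching nodes of this binary tree *contraction nodes*, and read them as disjunctions. Then $T$ is still a tautology, and each remaining ?-node has exactly one child.

From now on all nodes belong to $T$, and the truth value of a node is that of its subtree in $T$.

### Step 2: dependencies

Put

$$
D(v)=\{u:\ u\text{ is a !-node of }T\text{ and }u^+\le v\}.
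$$

These sets have the following properties.

* **(D1)** If $v\le w$, then $D(v)\subseteq D(w)$. In particular, equivalent nodes have the same $D$.
* **(D2)** If $u\in D(v)$, then $u<v$. In particular, $D(\text{root})=\varnothing$.
* **(D3)** $D(v^+)=D(v)\cup\{v\}$ for every !-node $v$.

Here (D1) is transitivity. (D2) holds because $u<u^+\le v$, and (D3) follows from (D1) and Lemma 6(2).

### Step 3: decomposing the formula

Starting from $F^\clubsuit$, we *open* the non-leaf nodes of $T$ one at a time. The *frontier* initially consists of the root, and opening a frontier node replaces it by its children. The occurrences of the current cirquent are the frontier nodes, with the formulas they carry. We maintain three invariants.

* **(I1)** The disjunction of the nodes in each undergroup is a tautology.
* **(I2)** If $v$ is on the frontier, all members of $D(v)$ have been opened.
* **(I3)** The overgroups are the whole frontier and, for each opened !-node $u$, the set $O_u$ of frontier nodes $v$ with $u\in D(v)$.

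They hold initially, by Step 1 and (D2). A frontier node $v$ is opened as follows.

* **∧-, ∨- or contraction node.** Apply the corresponding rule. The children are equivalent to $v$, so they have the same $D$. The rule puts them in exactly the overgroups of $v$.
* **!-node.** Apply !-introduction. By (D3), the child $v^+$ should lie in the overgroups of $v$ and in the new group $O_v$. By (I2), no other frontier node $w$ has $v\in D(w)$. Hence $O_v=\{v^+\}$, which is the overgroup the rule creates.
* **?-node with child $w$.** We open $v$ only if all members of $D(w)$ have been opened. Then all the groups $O_u$ with $u\in D(w)$ exist, and $D(v)\subseteq D(w)$. Apply ?-introduction, adding $w$ to $O_u$ for each $u\in D(w)\setminus D(v)$.

In each case (I2) and (I3) are preserved. So is (I1). For ∧, this is because $C\vee(A\wedge B)$ implies both $C\vee A$ and $C\vee B$. In the other cases, the truth value of each undergroup's disjunction is unchanged.

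### Step 4: the decomposition never gets stuck

Suppose that the frontier contains a non-leaf but no node can be opened. Then every non-leaf on the frontier is a ?-node whose child $w$ has an unopened member in $D(w)$. In particular, unopened !-nodes exist. Since $T$ is finite, we can choose a $<$-minimal one, $u$.

Being unopened, $u$ lies in the subtree of some non-leaf frontier node. That node is a ?-node, and its only child $w$ is $u$ or an ancestor of $u$. So $w\le u$. Take an unopened $u'\in D(w)$. By (D2), $u'<w\le u$, contradicting minimality.

Hence, after finitely many steps, the frontier consists of leaves.

### Step 5: reaching an axiom

A disjunction of propositional literals is a tautology only if it contains a complementary pair. So, by (I1), every undergroup now contains a linked pair. Choose one in each undergroup, and remove the other members by Weakening. The surviving occurrences are the members of the chosen pairs.

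By Lemma 4, any two chosen pairs are equal or disjoint. By Lemma 4, (D1) and (I3), the two members of a pair lie in the same overgroups. Every surviving overgroup is therefore a union of chosen pairs. Split it into these pairs by Merging. Every chosen pair then occurs as an overgroup, because one overgroup contained all occurrences.

Finally, remove repeated groups by Duplication. The result is an axiom, so $F$ is provable. ∎

## 6. Proof of Theorem 1

Let $F$ be unprovable. Fix a computable list $\alpha_0,\alpha_1,\dots$ of its addresses in which each address occurs infinitely often. The environment follows this strategy:

> At clock cycle $n$, play the number $n$ at the address $\alpha_n$.

**(b)** Let $H$ be a machine, $e$ any valuation, and $\Omega$ the resulting run. If $H$ makes a move that is not of the form $\alpha a$, then it loses $F^h$ for every $h$, since the environment's moves are always legal. Otherwise $\Omega$ is tagged, and Proposition 3 gives an assignment $h$ for which $\top$ loses $\Omega$ in $F^h$.

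In both cases, $H$ loses $F^h$ on the valuation $e$ for some $h$. The argument does not use the effectiveness of $H$.

**(c)** List all machines as $H_0,H_1,\dots$ and fix a variable $z$. Let $e_k$ assign $k$ to $z$ and $0$ to all other variables. Let $h_k$ be the assignment obtained in (b) for $H_k$ and $e_k$. Define

$$
e[P^\dagger]=P^{h_k},\qquad\text{where }k=e(z).
$$

This is a unary interpretation, and $e_k[F^\dagger]=F^{h_k}$. So each $H_k$ loses $F^\dagger$ on the valuation $e_k$. ∎

## 7. One constant interpretation: proof of Theorem 2

This section is not needed for Theorem 1. We arrange that plays against different machines involve disjoint sets of propositional variables, so that their falsifying assignments can be combined.

List all pairs consisting of an unprovable formula and a machine as $(F_k,H_k)$, $k\in\mathbb N$. Choose reals $r_0,r_1,\dots$, no two of which are Turing equivalent. This is possible because each Turing degree is countable.

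Fix a computable bijective coding of pairs (number, finite bitstring) by numbers. Let $c(k,n)$ be the code of the pair consisting of $k$ and the first $n$ bits of $r_k$. Put

$$
N_k=\{c(k,n):n\in\mathbb N\},\qquad N=\bigcup_k N_k .
$$

The sets $N_k$ are pairwise disjoint.

For an assignment $h$, to be chosen below, let $P^\ast$ be the game $P^h$ with its legal moves restricted to $N$. It is constant, and it is static for the same reason as $P^h$. A run of $F^\ast$ is legal exactly when each move has the form $\alpha a$, with $\alpha$ an address of $F$ and $a\in N$. Such a run has the same winner in $F^\ast$ as in $F^h$.

Let $H_k$ play $F_k$ on the all-zero valuation. At cycle $n$ the environment plays $c(k,n)$ at $\alpha_n$, using the address list for $F_k$ from Section 6. The resulting run $\Omega_k$ is computable from $r_k$. Neither this run nor its legality depends on $h$.

If $\Omega_k$ is illegal, then $H_k$ loses it, because the environment's moves are always legal. From now on consider only those $k$ for which $\Omega_k$ is legal. Then $\Omega_k$ is tagged, so Proposition 3 and (1) give an assignment $h_k$ that falsifies its labelled tree. Let $V_k$ be the set of propositional variables occurring in that tree.

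**Claim.** *The sets $V_k$ are pairwise disjoint.*

Suppose that $j\ne k$, and that a leaf $\ell$ of play $j$ and a leaf $m$ of play $k$ have labels with the same variable. Then $\{X_\ell,Y_\ell\}=\{X_m,Y_m\}$. Since every address is used infinitely often, $Y_\ell$ is an infinite subset of $N_j$, while $Y_m\subseteq N_k$. Hence $Y_\ell=X_m$, and infinitely many members of $N_j$ are played in $\Omega_k$.

It follows that $\Omega_k$ computes $r_j$. To find the first $n$ bits of $r_j$, search $\Omega_k$ for a played number that codes a pair $(j,\sigma)$ with $\sigma$ of length at least $n$. The search succeeds. Because $\Omega_k$ is legal, the number found lies in $N$, so $\sigma$ is a prefix of $r_j$.

Thus $r_j$ is computable from $r_k$. By symmetry, $r_k$ is computable from $r_j$, contrary to their choice. This proves the claim.

Choose $h$ to agree with $h_k$ on $V_k$ for each of these $k$. By (1), $H_k$ loses $\Omega_k$ in $F_k^\ast$. So $H_k$ fails to win $F_k^\ast$ for every $k$. ∎

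Combined with soundness [1], Theorem 2 shows that, for this one constant interpretation, CL15 proves $F$ if and only if some machine wins $F^\ast$.

## References

1. G. Japaridze, *The taming of recurrences in computability logic through cirquent calculus, Part I*, Arch. Math. Logic 52 (2013), 173–212. arXiv:1105.3853.
2. G. Japaridze, *The taming of recurrences in computability logic through cirquent calculus, Part II*, Arch. Math. Logic 52 (2013), 213–259. arXiv:1106.3705.
3. G. Japaridze, *The simplest computability-logic completeness proof*, in the Festschrift for Dick de Jongh, ILLC, Amsterdam. festschriften.illc.uva.nl/D65/japaridze.pdf.
4. I. Mezhirov and N. Vereshchagin, *On abstract resource semantics and computability logic*, J. Comput. System Sci. 76 (2010), 356–372.
5. W. Xu and S. Liu, *The parallel versus branching recurrences in computability logic*, arXiv:1107.2284.
6. W. Xu and S. Liu, *The countable versus uncountable branching recurrences in computability logic*, arXiv:1107.3706.
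7. S. Spadoni, *The Fertile Steppe: Computability Logic and the decidability of one of its fragments*, arXiv:2503.05826.
8. A. Blass, *A game semantics for linear logic*, Ann. Pure Appl. Logic 56 (1992), 183–220.
9. S. C. Kleene and E. L. Post, *The upper semi-lattice of degrees of recursive unsolvability*, Ann. of Math. 59 (1954), 379–407.
10. C. Spector, *On degrees of recursive unsolvability*, Ann. of Math. 64 (1956), 581–592.
11. G. E. Sacks, *Degrees of Unsolvability*, Annals of Mathematics Studies 55, Princeton University Press, 1963.
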